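\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{M^L(Y,\beta)}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\hilb}{\text{-Hilb}}

\begin{document}
\title{A uniform computation of the BPS invariants of polyhedral resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
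\maketitle

\begin{abstract}
We give a short proof of a theorem of Bryan and Gholampour: for a finite group $G\subset SO(3)$, Katz's genus 0 BPS invariant of $G\hilb(\C^3)$ in a class $\beta$ is half the number of positive ADE roots lying over $\beta$. The original proof checks the roots one at a time by equivariant Riemann-Roch. We treat all groups and classes together, by expressing both numbers through the set of nodes of a surface at which a certain curve fails to be Cartier.
\end{abstract}

\section{Introduction}\label{sec:intro}

Katz \cite{Katz} defined the genus 0 BPS invariants \cite{GV} of a Calabi-Yau threefold as virtual counts of stable one-dimensional sheaves, and conjectured that they determine the genus 0 Gromov-Witten invariants. Bryan and Gholampour \cite{BG-BPS} computed these counts for resolutions of polyhedral singularities. The purpose of this paper is to prove their formula without any case analysis.

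Let $G\subset SO(3)$ be a finite group, let $\Gh\subset SU(2)$ be its preimage, and put
\[
Y=G\hilb(\C^3),\qquad S=\Gh\hilb(\C^2).
\]
Thus $S$ is the minimal resolution of $\C^2/\Gh$. We use the following known facts about $Y$ and $S$, which are also the starting point of \cite{BG-BPS}. The first two are collected in \cite[\S 2.2]{BG-McKay}, and the third is classical.

\begin{itemize}
\item[(a)] The Hilbert-Chow morphism $\pi:Y\to\C^3/G$ is a projective crepant resolution \cite{BKR} with fibers of dimension at most one. The reduced fiber $F$ over the origin is a union of smooth rational curves $F_1,\dots,F_r$ \cite{GNS1,GNS2}, whose classes form a basis of $H_2(Y,\Z)$.

\item[(b)] Regard $q=x^2+y^2+z^2$ as a function on $Y$. Its zero scheme $S_0$ is a normal surface whose only singularities are nodes $p_1,\dots,p_s$, and there is a morphism $f:S\to S_0$ which is its minimal resolution \cite[Theorem~1.1]{BS}. The exceptional curves of $S\to\C^2/\Gh$ are the proper transforms $\Fh_i$ of the $F_i$ and the pairwise disjoint curves $E_j=f^{-1}(p_j)$.

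\item[(c)] The canonical bundle of $S$ is trivial, and the $\Fh_i$ and $E_j$ are the simple roots of an ADE root system for the negative of the intersection form. In particular, a nonzero integral combination $D$ of them has $D^2\le-2$, with equality exactly when $D$ is a root, and a root with one positive coefficient is a positive root.
\end{itemize}

Write $R^+$ for the set of positive roots and $c:R^+\to H_2(Y,\Z)$ for the map given by $f_*$. Throughout, $\beta=\sum m_i[F_i]$ is a nonzero class. It \emph{corresponds to a positive root} if $c^{-1}(\beta)\neq\emptyset$.

Fix a line bundle $L$ on $Y$ of positive degree on every $F_i$. Let $\M$ be the moduli space of $L$-stable pure one-dimensional sheaves $\F$ with proper support, $\operatorname{ch}_2(\F)=\beta$ and $\chi(\F)=1$. It has a perfect obstruction theory with tangent space $\Ext^1_Y(\F,\F)$ and obstruction space $\Ext^2_Y(\F,\F)$ \cite{Thomas,Katz}. Scaling $\C^3$ makes $\C^*$ act on $Y$ and on $\M$, and the BPS invariant $n^L_\beta(Y)$ is the equivariant residue of the virtual class along the fixed locus. The two theorems of \cite{BG-BPS} are as follows.

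\begin{thm}[Bryan-Gholampour]\label{thm:fixed}
If $\beta$ corresponds to a positive root, then $\M$ has exactly one $\C^*$-fixed point. It is $\O_C$, where $C$ is the Cohen-Macaulay curve given by the Weil divisor $\sum m_iF_i$ on $S_0$. For all other $\beta$ there is no fixed point.
\end{thm}

\begin{thm}[Bryan-Gholampour]\label{thm:BPS}
For every $G$, every $L$ and every $\beta\neq0$,
\[
n^L_\beta(Y)=\tfrac12\,|c^{-1}(\beta)|.
\]
\end{thm}

The same numbers are extracted from Gromov-Witten theory in \cite[Theorem~1]{BG-McKay}. Hence, as observed in \cite{BG-BPS}:

\begin{cor}
The threefold $Y$ satisfies Katz's conjecture \cite[Conjecture~2.3]{Katz}.
\end{cor}

In \cite{BG-BPS}, Theorem~\ref{thm:BPS} is verified for each group and each class, using two Riemann-Roch theorems, localization on $Y$ and $S$, and the tangent weights at all of their fixed components. The calculation is written out there for the highest root of $E_8$. The later work of Cao, Kool and Monavari on $Y\times\C$ \cite{CKM} reduces its weight computations to the same analysis. For the related motivic invariants, Mozgovoy and Reineke \cite{MR} treat the even dihedral groups, and van Garderen \cite{vG} proves vanishing and symmetry results for all compound Du Val singularities. We know of no earlier uniform proof of Theorem~\ref{thm:BPS}.

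Our proof compares both sides with the number $k$ of nodes of $S_0$ at which $C$ is not Cartier. When $C$ is lifted to a root on $S$, each such node offers a choice between rounding up and rounding down, so $|c^{-1}(\beta)|=2^k$. On the other side, Serre duality on $C$ shows that for $k\ge1$ the sheaf $\O_C$ has $k-1$ deformations of weight 1 and $k-1$ obstructions of weight 2. For $k=0$ there is one of each, with the weights exchanged. In both cases $n^L_\beta(Y)=2^{k-1}$. The only weights that enter are those of $q$ and of the volume form.

Theorem~\ref{thm:fixed} is proved in \S\ref{sec:fixed}. That section is a shortened form of the argument in \cite[\S 2]{BG-BPS}, with the count of roots added. The use of a global section to identify a stable sheaf comes from \cite{Katz}, where it is traced to Hosono, Saito and Takahashi, and the rounded-up divisor $\Ch$ comes from \cite{BG-BPS}. The new argument is in \S\ref{sec:BPS}. Its last step borrows an observation from the lifting theory of Auslander, Ding and Solberg \cite{ADS} (see also \cite{Dao}): a module which lifts weakly from a hypersurface to the ambient regular ring has finite projective dimension. We prove the case that we need, and we assume no result of \cite{BG-BPS}.

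\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

The support of a $\C^*$-fixed sheaf has finite invariant image in the affine variety $\C^3/G$, so it lies set-theoretically in $F$. If some $m_i$ is negative, there is therefore neither a fixed sheaf nor a positive root over $\beta$, and both theorems hold. From now on all $m_i\ge0$, and $C\subset S_0$ is the subscheme defined by the divisorial ideal $\O_{S_0}(-\sum m_iF_i)$. It is $\C^*$-invariant. Since $S_0$ is normal, its subschemes of pure dimension one without embedded points are exactly its nonzero effective Weil divisors. So $C$ is the only such subscheme which is supported on $F$ and has class $\beta$.

Quotient singularities are rational, so $H^1(\O_Y)=0$. By (a), coherent sheaves on $Y$ have no cohomology in degrees $\ge2$. The ideal sequence of a nonempty closed subscheme $Z\subset Y$ supported on $F$ now gives
\begin{equation}\label{eq:rational}
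H^1(\O_Z)=0,\qquad \chi(\O_Z)=h^0(\O_Z)\ge1.
\end{equation}

\begin{lem}\label{lem:stable}
The fixed point set of $\M$ is $\{\O_C\}$ if $\chi(\O_C)=1$, and is empty otherwise.
\end{lem}

\begin{proof}
Let $\F$ be pure of dimension one and supported on $F$, with $\chi(\F)=1$. For a subsheaf $0\ne\G\subsetneq\F$, the stability inequality reads
\[
\chi(\G)<\frac{L\cdot\operatorname{ch}_2(\G)}{L\cdot\operatorname{ch}_2(\F)}.
\]
The right side lies in $(0,1]$. So $\F$ is stable if and only if $\chi(\G)\le0$ for all such $\G$. If $\chi(\O_C)=1$, then $\O_C$ meets this condition, by \eqref{eq:rational} applied to its quotients.

Conversely, let $\F\in\M$ be fixed. As $\chi(\F)=1$, it has a nonzero section, which generates a subsheaf $\O_Z\subseteq\F$. By \eqref{eq:rational} and stability, $\O_Z=\F$ and $h^0(\O_Z)=1$. The function $q|_Z$ is therefore constant, and the constant is zero because $q$ vanishes on $F$. Thus $Z\subset S_0$, and purity of $\F$ gives $Z=C$.
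\end{proof}

Let $\Ct=\sum m_i\Fh_i$ be the proper transform of $C$, and set
\[
a_j=\Ct\cdot E_j\ge0,\qquad \Sigma=\{p_j: a_j\text{ is odd}\},\qquad k=|\Sigma|.
\]
The next lemma completes the proof of Theorem~\ref{thm:fixed}.

\begin{lem}\label{lem:roots}
The class $\beta$ corresponds to a positive root if and only if $\chi(\O_C)=1$. In that case $|c^{-1}(\beta)|=2^k$.
\end{lem}

\begin{proof}
The elements of the root lattice over $\beta$ are the divisors $D=\Ct+\sum n_jE_j$ with $n_j\in\Z$. Since the $E_j$ are disjoint $(-2)$-curves,
\[
D^2=\Ct^2+2\sum_j n_j(a_j-n_j).
\]
This is maximal exactly when each $n_j$ is $\lfloor a_j/2\rfloor$ or $\lceil a_j/2\rceil$. So the maximum is attained $2^k$ times, once at the effective divisor
\[
\Ch=\Ct+\sum_j\lceil a_j/2\rceil E_j.
\]
By (c), the set $c^{-1}(\beta)$ has $2^k$ elements if $\Ch^2=-2$, and is empty otherwise. Adjunction gives $\chi(\O_{\Ch})=-\Ch^2/2$, so it remains to prove $\chi(\O_{\Ch})=\chi(\O_C)$. As $Rf_*\O_S=\O_{S_0}$, this follows once we know that
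\[
f_*\O_S(-\Ch)=\O_{S_0}(-C),\qquad R^1f_*\O_S(-\Ch)=0.
\]

In the first equality the inclusion $\subseteq$ is clear, and so is equality away from the nodes. Let $g\ne0$ be a section of $\O_{S_0}(-C)$ near $p_j$. Write $\operatorname{div}(f^*g)=\Ct+nE_j+B$, where $B$ is effective and does not contain $E_j$. Intersecting with $E_j$ gives $2n=a_j+B\cdot E_j\ge a_j$. Hence $n\ge\lceil a_j/2\rceil$, and $f^*g$ is a section of $\O_S(-\Ch)$.

The second equality follows from the theorem on formal functions, since for every $m\ge0$ the line bundle $\O_S(-\Ch-mE_j)$ has nonnegative degree on $E_j\cong\mathbb{P}^1$.
\end{proof}

\section{BPS invariants}\label{sec:BPS}

If $\beta$ does not correspond to a positive root, then $n^L_\beta(Y)=0$ by Theorem~\ref{thm:fixed}. Assume from now on that it does. By Lemma~\ref{lem:roots} and \eqref{eq:rational},
\begin{equation}\label{eq:cohomology}
H^0(\O_C)=\C,\qquad H^1(\O_C)=0.
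\end{equation}
We will see that the tangent and obstruction spaces at $\O_C$ have no weight zero part. The fixed locus is then a reduced point, and the residue is the quotient of equivariant Euler classes
\[
n^L_\beta(Y)=\frac{e(\Ext^2_Y(\O_C,\O_C))}{e(\Ext^1_Y(\O_C,\O_C))}.
\]

Let $\C_a$ be the character of $\C^*$ of weight $a$, with Euler class $at$. Tangent vectors at the origin of $\C^3$ have weight 1, so $q$ has weight $-2$ and $dx\wedge dy\wedge dz$ has weight $-3$. Crepancy and adjunction give
\begin{equation}\label{eq:weights}
\omega_Y\cong\O_Y\otimes\C_{-3},\qquad \omega_{S_0}\cong\O_{S_0}\otimes\C_{-1}.
\end{equation}
In particular, equivariant Serre duality for sheaves with proper support reads
\begin{equation}\label{eq:serre}
\Ext^2_Y(\O_C,\O_C)\cong\Ext^1_Y(\O_C,\O_C)^*\otimes\C_3.
\end{equation}

\begin{prop}\label{prop:ext}
As a representation of $\C^*$,
\[
\Ext^1_Y(\O_C,\O_C)\cong
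\begin{cases}
\C_2 & k=0,\\
\C_1^{\oplus(k-1)} & k\ge1.
\end{cases}
\]
\end{prop}

By \eqref{eq:serre}, the quotient of Euler classes is then $t/2t$ for $k=0$ and $(2t)^{k-1}/t^{k-1}$ for $k\ge1$. With Lemma~\ref{lem:roots} we obtain the following, which proves Theorem~\ref{thm:BPS}.

\begin{cor}
If $\beta$ corresponds to a positive root, then
\[
n^L_\beta(Y)=2^{k-1}=\tfrac12\,|c^{-1}(\beta)|.
\]
\end{cor}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Let $\I\subset\O_Y$ be the ideal of $C$ in $Y$, and abbreviate the reflexive sheaves $\O_{S_0}(\pm C)$ to $\O(\pm C)$. Since $H^1(\O_C)=0$, the ideal sequence of $C$ gives
\[
\Ext^1_Y(\O_C,\O_C)\cong\Hom_Y(\I,\O_C)=\Hom_{S_0}(\I/q\I,\O_C).
\]
The inclusions $q\I\subset q\O_Y\subset\I$ give an equivariant exact sequence on $S_0$,
\begin{equation}\label{eq:conormal}
0\to\O_C\otimes\C_{-2}\to\I/q\I\to\O(-C)\to0.
\end{equation}
Applying $\Hom_{S_0}(-,\O_C)$ and using $H^0(\O_C)=\C$, we get
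\begin{equation}\label{eq:main}
0\to\Hom_{S_0}(\O(-C),\O_C)\to\Ext^1_Y(\O_C,\O_C)\to\C_2
\xrightarrow{\ \partial\ }\Ext^1_{S_0}(\O(-C),\O_C).
\end{equation}
After describing $C$ at the nodes, we compute the first term and the map $\partial$.

\medskip\noindent
\emph{Step 1: $C$ fails to be Cartier exactly at $\Sigma$, and the product $\O(-C)\cdot\O(C)\subseteq\O_{S_0}$ is the ideal of the reduced set $\Sigma$.}

Both claims can be checked in the completed local ring $\C[[u^2,uv,v^2]]$ of a node $p_j$. Its class group is $\Z/2$, generated by the ruling $(u^2,uv)$. The proper transform of the ruling meets $E_j$ once, while that of a principal divisor has even intersection number with $E_j$, because $E_j^2=-2$. If $a_j$ is even, $C$ is therefore principal and the product is the unit ideal. If $a_j$ is odd, $C$ is in the class of the ruling. The product depends only on the class, so it equals
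\[
(u^2,uv)\cdot(1,v/u)=(u^2,uv,v^2).
\]

\medskip\noindent
\emph{Step 2: $\Hom_{S_0}(\O(-C),\O_C)$ is zero if $k=0$, and is $\C_1^{\oplus(k-1)}$ if $k\ge1$.}

By \eqref{eq:weights}, the dualizing sheaf of $C$ is
\begin{equation}\label{eq:omega}
\omega_C=\sExt^1_{S_0}(\O_C,\omega_{S_0})\cong\bigl(\O(C)/\O_{S_0}\bigr)\otimes\C_{-1}.
\end{equation}
As $C$ is Cohen-Macaulay, $\O_C=\sHom(\omega_C,\omega_C)$ \cite[Theorem~3.3.4]{BH}. So Serre duality on $C$ gives
\[
\Hom_{S_0}(\O(-C),\O_C)\cong\Hom_C(\O(-C)\otimes\omega_C,\omega_C)\cong H^1(\O(-C)\otimes\omega_C)^*.
\]
Consider the multiplication map
\[
\O(-C)\otimes\bigl(\O(C)/\O_{S_0}\bigr)\to\O_{S_0}/\O(-C)=\O_C.
\]
By Step 1, its image is the ideal $\J\subseteq\O_C$ of $\Sigma$, and it is an isomorphism away from $\Sigma$. Its kernel thus has finite support and does not affect $H^1$. Hence
\[
\Hom_{S_0}(\O(-C),\O_C)\cong H^1(\J)^*\otimes\C_1.
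\]
By \eqref{eq:cohomology} and the sequence $0\to\J\to\O_C\to\O_\Sigma\to0$, the group $H^1(\J)$ is the space of functions on $\Sigma$ modulo constants. It has weight zero, since the connected group $\C^*$ fixes each node. This proves the claim.

\medskip\noindent
\emph{Step 3: $\partial$ is zero if $k=0$, and is injective if $k\ge1$.}

If $k=0$, then $C$ is Cartier on $S_0$. By \eqref{eq:omega} and \eqref{eq:cohomology}, the target of $\partial$ is
\[
H^1(\O(C)|_C)\cong H^1(\omega_C)\otimes\C_1\cong H^0(\O_C)^*\otimes\C_1=\C_1.
\]
An equivariant map $\C_2\to\C_1$ is zero.

Let $k\ge1$, and suppose $\partial=0$. The image of $\partial$ is spanned by the class of the extension \eqref{eq:conormal}, so $\O(-C)$ is a direct summand of $\I/q\I$. Localize at a point of $\Sigma$. Since $Y$ is smooth, $\I$ has a finite free resolution over $\O_Y$. This stays exact modulo $q$, because $q$ is a nonzerodivisor on $\O_Y$ and on $\I$. So $\I/q\I$, and with it $\O(-C)$, has finite projective dimension over $\O_{S_0}$. But $\O(-C)$ is reflexive on a normal surface, so it has depth 2. The Auslander-Buchsbaum formula \cite[Theorem~1.3.3]{BH}, which here reads $\operatorname{pd}+\operatorname{depth}=2$, shows that it is free. This contradicts Step 1. Hence $\partial$ is nonzero, and so injective.

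\medskip
Substituting Steps 2 and 3 into \eqref{eq:main} proves the proposition.
\end{proof}

As an illustration, take the icosahedral group. The $E_8$ diagram is the chain $E_1,\Fh_1,E_2,\Fh_2,E_3,\Fh_3,E_4$ with $\Fh_4$ attached to $E_3$, so
\[
(a_1,a_2,a_3,a_4)=(m_1,\ m_1+m_2,\ m_2+m_3+m_4,\ m_3).
\]
Counting odd entries recovers the four values tabulated in \cite[\S 3]{BG-BPS}:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(m_1,m_2,m_3,m_4)$ & $(a_1,a_2,a_3,a_4)$ & $k$ & $n^L_\beta(Y)$\\ \hline
$(2,4,4,2)$ & $(2,6,10,4)$ & $0$ & $1/2$\\ \hline
$(3,5,4,3)$ & $(3,8,12,4)$ & $1$ & $1$\\ \hline
$(2,4,3,2)$ & $(2,6,9,3)$ & $2$ & $2$\\ \hline
$(1,2,2,1)$ & $(1,3,5,2)$ & $3$ & $4$\\ \hline
\end{tabular}
\end{center}

\end{document}
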